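\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\lh}{\mathsf{h}}

\title{A short proof of the Ramsey theorem for ordered hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{ordered $r$-matching} is a family of disjoint $r$-subsets of a linearly ordered set, and it is a \emph{clique} if all pairs of its edges interleave in the same way. Anastos, Jin, Kwan and Sudakov gave upper and lower bounds on the size of the clique that must appear among $n$ edges, and Sauermann and Zakharov later showed that the answer has order $n^{1/(2^r-1)}$. We give a short proof of these facts by induction on $r$. The new ingredient is an operation that folds an $r$-matching into an $(r-1)$-matching, and the only result we quote is the Erd\H os--Szekeres theorem on monotone subsequences.
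\end{abstract}

\maketitle

\section{Introduction}

Consider a collection of disjoint pairs of points on a line. If we take two of the pairs, and mark the points of one with ``$\A$'' and the points of the other with ``$\B$'', then up to exchanging the letters we see one of three words:
\begin{itemize}
\item $\mathrm{AABB}$, known as an \emph{alignment};
\item $\mathrm{ABAB}$, known as a \emph{crossing};
\item $\mathrm{ABBA}$, known as a \emph{nesting}.
\end{itemize}
A collection of $n$ pairs without alignments encodes a permutation, and the \emph{Erd\H os--Szekeres theorem}~\cite{ES} then provides $\sqrt n$ pairs that are mutually crossing or mutually nested. When alignments are allowed, one can still find $n^{1/3}$ pairs, any two of which give the same word. This is due to Huynh, Joos and Wollan~\cite{HJW} and to Dudek, Grytczuk and Ruci\'nski~\cite{DGR1}. The subject of this note is the same problem with $r$-sets in place of pairs.

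\subsection{Basic notions}
Our terminology follows \cite{AJKS,DGR2}.

\begin{definition}
An (ordered) \emph{$r$-matching} $M$ is a partition of a finite linearly ordered set of \emph{vertices} into $r$-element sets, called \emph{edges}. Its \emph{size} $|M|$ is the number of edges. Any subset of the edges, with the inherited order on their vertices, is a \emph{sub-matching}.
\end{definition}

\begin{definition}
The \emph{pattern} formed by distinct edges $e,f$ is the word obtained by reading $e\cup f$ from left to right, writing ``$\A$'' for each vertex of the edge that starts first and ``$\B$'' for each vertex of the other. A \emph{clique} is a matching in which all pairs of edges form the same pattern. We write $L(M)$ for the maximum size of a sub-matching of $M$ that is a clique, and we set
\[
L_r(n)=\min\{L(M): M\text{ is an $r$-matching of size }n\}.
\]
\end{definition}

For example, edges that lie one entirely after another form a clique with pattern $\A^r\B^r$. In particular, every $1$-matching is a clique.

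\subsection{Ramsey-type bounds}
The first general estimate was $L_r(n)=\Omega_r(n^{1/3^{r-1}})$, proved by Dudek, Grytczuk and Ruci\'nski~\cite{DGR2}. The main Ramsey theorem of Anastos, Jin, Kwan and Sudakov~\cite[Theorem~1.7]{AJKS} states that for $r\ge2$,
\begin{equation}\label{eq:AJKS}
\frac1{r-1}\cdot n^{1/((r+1)2^{r-2})}\le L_r(n)\le\bigl\lceil n^{1/(2^r-1)}\bigr\rceil.
\end{equation}
For the lower bound, they sort the patterns into $(r+1)2^{r-2}$ classes, each of which defines a partial order once the earlier classes have been excluded. With further case analysis they also obtained $L_3(n)\ge n^{1/7}/2$ and $L_4(n)\ge n^{1/15}/4$.

Soon afterwards, Sauermann and Zakharov~\cite{SZ} proved that $L_r(n)\ge n^{1/(2^r-1)}/2$ for all $r$. Theirs is the simplest earlier proof that we know of. It cuts the vertex set into more and more intervals, and records how the edges meet these intervals by a chain of ordered partitions of $r$. At each stage, either a large sub-matching admits a further cut, or the Caro--Wei bound gives a large independent set in an auxiliary intersection graph, to which a multidimensional Erd\H os--Szekeres theorem applies.

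We show that one cut is enough: after it, one can lower the uniformity and use induction. This gives the following.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $n\ge1$, and put $C_r=2^{2^{r-1}-r}$. Then
\[
(n/C_r)^{1/(2^r-1)}\le L_r(n)\le\bigl\lceil n^{1/(2^r-1)}\bigr\rceil.
\]
In particular, $L_r(n)>n^{1/(2^r-1)}/\sqrt2$.
\end{theorem}

Theorem~\ref{thm:main} implies \eqref{eq:AJKS} for all $r$ and $n$. Indeed, for $r=2$ the two statements coincide because $C_2=1$, and for $r\ge3$ we have $\sqrt2<r-1$ and $2^r-1<(r+1)2^{r-2}$. It also implies the other lower bounds quoted above.

Both halves of the proof follow the identity
\[
2^r-1=1+2\cdot(2^{r-1}-1).
\]
In the lower bound, the ``$1$'' pays for the cut and the ``$2$'' pays for one application of the ordinary Erd\H os--Szekeres theorem. We then \emph{fold} the two sides of the cut onto each other to get an $(r-1)$-matching. The induction hypothesis is just the lower bound itself, and we never need to know which patterns admit large cliques or how different patterns interact.

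The initial cut is the same as in \cite{SZ}, and spending one application of the Erd\H os--Szekeres theorem per coordinate is a classical idea for tuples of permutations (see Burkill and Mirsky~\cite{BM} and Kalmanson~\cite{Kal}). A different reduction of the uniformity, which triples the exponent at each step, appears in \cite{DGR2}. Our contribution is the folding operation.

\begin{remark}
Sauermann and Zakharov prove the lower bound in Theorem~\ref{thm:main} with $2^{r-1}(r-1)!$ in place of $C_r$. Our constant is better for $r\le4$ and theirs is better for $r\ge5$. They also prove an off-diagonal theorem, with a separate clique size for each pattern, which we do not reprove.
\end{remark}

Anastos, Jin, Kwan and Sudakov asked for the exact value of $L_r(n)$ for small $r$. As a by-product, we can answer this for $r=3$, where our lower bound is attained.

\begin{proposition}\label{prop:three}
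For every $n\ge3$ we have $L_3(n)=\lceil(n/2)^{1/7}\rceil$.
\end{proposition}

After recalling two standard facts in Section~\ref{sec:prelim}, we prove the lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:lower}. The upper bound and Proposition~\ref{prop:three} are proved in Section~\ref{sec:upper}.

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$. The vertices of an edge $e$ are denoted by $e[1]<\dots<e[r]$.

\section{Preliminaries}\label{sec:prelim}

We use the Erd\H os--Szekeres theorem~\cite{ES} in the following form.

\begin{theorem}\label{thm:ES}
Suppose that in a sequence of distinct elements of a linearly ordered set, every increasing subsequence has at most $s$ terms and every decreasing subsequence has at most $t$ terms. Then the sequence has at most $st$ terms.
\end{theorem}

Our cuts come from the usual greedy algorithm for piercing a family of intervals.

\begin{lemma}\label{lem:pierce}
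Let $r\ge2$ and let $M$ be an $r$-matching. There is a set $S$ of at most $L(M)$ vertices such that every edge $e$ satisfies $e[1]<v\le e[r]$ for some $v\in S$.
\end{lemma}

\begin{proof}
Choose the edge $g$ for which $v=g[r]$ is smallest, add $v$ to $S$, and delete every edge $e$ with $e[1]<v$ (this includes $g$). The deleted edges satisfy $e[1]<v\le e[r]$, and the remaining edges lie entirely after $g$. Repeat until no edges remain. The chosen edges form a clique with pattern $\A^r\B^r$, so $|S|\le L(M)$.
\end{proof}

\section{Lower bounds on Ramsey parameters}\label{sec:lower}

Lemma~\ref{lem:pierce} will allow us to concentrate on matchings of the following kind.

\begin{definition}
For $1\le j<r$, an $r$-matching is \emph{$j$-separated} if $e[j]<f[j+1]$ for all edges $e,f$.
\end{definition}

Such a matching has a left side and a right side, and comparisons between the two sides carry no information. So we may try to lay one side on top of the other. If $e[j+1]$ is a monotone function of $e[j]$, this can be done in such a way that these two vertices coincide for every edge $e$, which lowers the uniformity. This is the idea behind our key lemma.

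\begin{lemma}\label{lem:key}
Let $1\le j<r$ and $m\ge1$. Suppose that every $(r-1)$-matching $M'$ with $L(M')\le m$ has at most $F$ edges. Then every $j$-separated $r$-matching $M$ with $L(M)\le m$ has at most $\binom{r-2}{j-1}F^2$ edges.
\end{lemma}

\subsection{Proof of the key lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
List the edges $e\in M$ in increasing order of $e[j]$, and consider the corresponding sequence of vertices $e[j+1]$. Let $K\subseteq M$ be a sub-matching along which this sequence is monotone. By Theorem~\ref{thm:ES}, it is enough to show that $|K|\le F$ in the increasing case and $|K|\le\binom{r-2}{j-1}F$ in the decreasing case.

\medskip\noindent\textit{Folding.}
Let $X$ consist of the first $j$ vertices of each edge of $K$, and let $Y$ consist of the other vertices of $K$. In the decreasing case, reverse the order on $Y$. For each $e\in K$, identify $e[j]\in X$ with $e[j+1]\in Y$, and call the resulting vertex a \emph{hinge}.

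The hinges appear in the same order in $X$ as in $Y$, so there is a linear order on $X\cup Y$ extending both orders. Explicitly, the hinges divide each of $X$ and $Y$ into $|K|+1$ possibly empty segments, and we list the first segment of $X$, the first segment of $Y$, the first hinge, the second segment of $X$, and so on. Each edge $e\in K$ has now become an $(r-1)$-set $e'$, and with the new order these sets form an $(r-1)$-matching.

Give each hinge the label $\lh$, and give every other vertex the label $\lx$ or $\ly$ according to whether it lies in $X$ or $Y$. The \emph{shape} of $e'$ is the word formed by its labels, read in the new order. In the increasing case the shape must be $\lx^{j-1}\lh\,\ly^{r-j-1}$. In the decreasing case it is an arrangement of $j-1$ letters $\lx$ and $r-j-1$ letters $\ly$, followed by $\lh$, so there are at most $\binom{r-2}{j-1}$ shapes. It therefore suffices to show that at most $F$ folded edges have any given shape.

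\medskip\noindent\textit{Unfolding.}
Fix a shape. For folded edges $e',f'$ of this shape, the pattern formed by $e',f'$ determines the pattern formed by $e,f$. Indeed, the shape tells us the label of the $i$-th ``$\A$'' and of the $i$-th ``$\B$'', for every $i$. Since all of $X$ precedes all of $Y$ in $M$, we recover the pattern of $e,f$ by writing down
\begin{itemize}
\item first, the letters labelled $\lx$ or $\lh$, from left to right;
\item then, the letters labelled $\ly$ or $\lh$, from left to right in the increasing case and from right to left in the decreasing case,
\end{itemize}
and exchanging ``$\A$'' with ``$\B$'' if the resulting word starts with ``$\B$''.

Hence every clique among the folded edges of this shape comes from a clique in $M$, and so has size at most $m$. By our assumption on $(r-1)$-matchings, there are at most $F$ folded edges of this shape.
\end{proof}

For example, let $r=4$ and $j=2$, and let $K$ consist of the edges $\{1,3,7,8\}$ and $\{2,4,5,6\}$. We are in the decreasing case, and the new order is $1,\,2,\,8,\,(3{=}7),\,6,\,(4{=}5)$. Both folded edges have shape $\lx\ly\lh$, and their labelled pattern $\A_\lx\B_\lx\A_\ly\A_\lh\B_\ly\B_\lh$ unfolds to the original pattern $\mathrm{ABAB\,BBAA}$.

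\subsection{Proof of the lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $m\ge1$. We show by induction on $r\ge1$ that every $r$-matching $M$ with $L(M)\le m$ has at most
\[
F_r:=2^{2^{r-1}-r}m^{2^r-1}
\]
edges. The lower bound then follows by taking $m=L(M)$.

The case $r=1$ holds because every $1$-matching is a clique. For $r\ge2$, take $S$ as in Lemma~\ref{lem:pierce}. Then $M$ is covered by the sub-matchings
\[
M_{v,j}=\{e\in M: e[j]<v\le e[j+1]\},\qquad v\in S,\quad 1\le j<r.
\]
Each $M_{v,j}$ is $j$-separated, so Lemma~\ref{lem:key} and the induction hypothesis give
\[
|M|\le m\sum_{j=1}^{r-1}\binom{r-2}{j-1}F_{r-1}^2=2^{r-2}mF_{r-1}^2=F_r.\qedhere
\]
\end{proof}

\section{Upper bounds on Ramsey parameters}\label{sec:upper}

For the upper bound we use a product construction of the kind found in \cite{AJKS,DGR2,SZ}, arranged so that it follows the same recursion as the lower bound. As in \cite{SZ}, we index by words and keep track of the first position in which two words $a,b$ differ. We denote this position by $\delta(a,b)$.

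\begin{lemma}\label{lem:construction}
Let $r,m\ge1$ and $d=2^r-1$. There is an $r$-matching with one edge $e_a$ for each word $a\in[m]^d$, such that
\begin{enumerate}
\item[(i)] the vertices $e_a[1]$ appear in the lexicographic order of the words $a$;
\item[(ii)] for $a\ne b$, the pattern formed by $e_a,e_b$ determines $\delta(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, for all $m$ at once. For $r=1$, take $e_a=\{a\}$.

For $r\ge2$, start with the $(r-1)$-matching given by the lemma with $m^2$ in place of $m$. Identify the alphabet $[m^2]$ with the lexicographically ordered set $[m]\times[m]$. The edges are now indexed by $[m]^{d-1}$, property (i) holds, and the pattern formed by $e_a,e_b$ determines $\lceil\delta(a,b)/2\rceil$.

Next, add one new vertex to each edge $e_a$. Place the new vertices after all the old ones, in the lexicographic order of the vectors $(a_1,-a_2,a_3,-a_4,\dots)$, and call the resulting $r$-matching $N$. By (i), the pattern formed by $e_a,e_b$ in $N$ is their old pattern followed by $\mathrm{AB}$ if $\delta(a,b)$ is odd, and by $\mathrm{BA}$ if $\delta(a,b)$ is even. So this pattern determines $\delta(a,b)$.

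Finally, place $m$ copies of $N$ one after another, and prefix the letter $i$ to each word in the $i$-th copy. Then (i) still holds. Two edges in different copies have $\delta=1$ and form the pattern $\A^r\B^r$. This pattern ends in $\mathrm{BB}$, so it does not occur within a copy, and (ii) follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Consider a clique with at least two edges in the matching of Lemma~\ref{lem:construction}. By (ii), there is a single position in which the corresponding words are pairwise different, so the clique has at most $m$ edges. Now take $m=\lceil n^{1/(2^r-1)}\rceil$ and keep any $n$ of the $m^{2^r-1}$ edges.
\end{proof}

For $r=3$ there is room for twice as many edges.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $m=\lceil(n/2)^{1/7}\rceil\ge2$. Since $C_3=2$, Theorem~\ref{thm:main} gives $L_3(n)\ge m$. It remains to find a $3$-matching with $2m^7$ edges and no clique larger than $m$.

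Let $N$ be the $3$-matching in the proof of Lemma~\ref{lem:construction}, so $|N|=m^6$ and $L(N)\le m$, and let $N^*$ be a disjoint copy of $N$ with its order reversed. Keeping the order within each of these matchings, we list the first two vertices of all edges of $N$, then the first vertices of the edges of $N^*$, then the rest of $N$, and then the rest of $N^*$.

An edge of $N$ and an edge of $N^*$ always form the pattern $\mathrm{AABABB}$. Patterns within $N$ end in two different letters and patterns within $N^*$ begin with two different letters, so none of them is $\mathrm{AABABB}$ or $\mathrm{AAABBB}$. Thus a clique meeting both $N$ and $N^*$ has only two edges, and $L(N\cup N^*)\le m$. Now place $m$ copies of $N\cup N^*$ one after another. A clique either lies within one copy, or has pattern $\mathrm{AAABBB}$ and uses at most one edge from each copy. In both cases it has at most $m$ edges.
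\end{proof}

\end{document}
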